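# The critical scaling function of the finite temperature hole probability for free fermions in $d$ dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a large ball contains no particle of a cold free Fermi gas was recently predicted to undergo a transition of order $\frac32(d+1)$ when the radius reaches the thermal correlation length. For $d\ge2$ the function that rounds this transition was unknown. We determine it in every dimension: it is a renormalized infinite product of Painlevé II tau functions, which replaces the Tracy–Widom distribution found in $d=1$. The conjectured critical form has to be corrected in two ways. It misses the exponential of a polynomial with diverging coefficients, and the scaling function does not tend to one on the high temperature side. We also prove the predicted leading asymptotics and compute the next two terms, uniformly across the transition.

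---

The positions of non-interacting fermions in the grand canonical ensemble form a determinantal point process. The hole probability $P(R,T)$, that is, the probability of finding no particle in a ball of radius $R$ at temperature $T$, is therefore a Fredholm determinant. Its logarithm is of order $R^{d+1}$ at $T=0$ [2,3] and of order $R^d$ at fixed $T>0$ [4]. We set $\hbar$, $k_B$ and the mass to one, define $k_F=\sqrt{2\mu}$ from the chemical potential, and write

$$z=k_FR,\qquad u=\frac{2TR}{k_F},\qquad u_c=\frac2\pi,\qquad \xi=\frac{u_c}{u},\qquad y=(2z)^{2/3}\,\frac{u-u_c}{u_c}. \tag{1}$$

Del Vecchio Del Vecchio, Le Doussal and Schehr [1] studied the crossover between these two behaviors by a heuristic Coulomb gas method. They found $\log P\simeq-z^{d+1}\Phi_d(u)$, where $\Phi_d$ equals a polynomial $\Phi_{d,+}$ in $1/u$ for $u>u_c$ and is singular at $u_c$. For $y=O(1)$ they conjectured

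$$P\simeq G_d(y)\,e^{-z^{d+1}\Phi_{d,+}(u)},\qquad G_d(+\infty)=1, \tag{2}$$

and left $G_d$ undetermined.

Rigorous results in this regime are one-dimensional. Xu [5] treated $d=1$, where the rounding is given by the GUE Tracy–Widom distribution. For a single angular sector, the determinant was studied in [6,7], and Huang, Xu and Zhao [8] obtained its logarithmic derivative in $R$, including in the critical region. These works keep the angular momentum fixed. In dimension $d\ge2$ one must control about $z$ sectors at once, and infinitely many of them contribute to $G_d$.

Here we obtain three results, valid for every $d\ge2$ as $z\to\infty$.

**(i) Fixed $u$.** Uniformly for $u$ in compact subsets of $(0,\infty)$,

$$\log P=-z^{d+1}\Phi_d(u)-\frac{z^{d-1}\log z}{6\,(d-1)!}+z^{d-1}\Psi_d(u)+O(z^{d-3/2}\log z). \tag{3}$$

The leading term is the function predicted in [1], which we write as

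$$\Phi_d(u)=\frac1{(d+1)!}\int_0^1\left[t^{\frac{d+1}2}-f(t)_+^{d+1}\right]\frac{dt}t,\qquad f(t)=\sqrt t\,\big(1-\xi\sqrt{1-t}\big). \tag{4}$$

Omitting the positive part gives $\Phi_{d,+}$. For $0<\lambda<1$, let $\tilde a\in(0,1)$ solve $f(\tilde a)=\lambda$, and put $q=\sqrt{1-\tilde a}$. Then

$$\Psi_d(u)=\frac2{(d-2)!}\int_0^1\lambda^{d-2}\psi(\lambda,u)\,d\lambda+\frac{d-4}{24}\,\Phi_{d-2}(u), \tag{5}$$

$$\psi=\zeta'(-1)-\frac{q(1-\xi q)}{6\xi}-\frac1{24}\log\left[\xi^2q^3(1-\xi q)^2(q+\xi-2\xi q^2)\right], \tag{6}$$

where $\Phi_0$ and $\Phi_1$ are also defined by (4).

**(ii) The critical region.** Let $\gamma_\nu=\tau_\nu'/\tau_\nu$, where $H=\gamma_\nu-y^2/8$ is the solution, without real poles, of the Painlevé II $\sigma$-form associated with the Hastings–McLeod solution [8,9]:

$$4H''^2+16H'^3+8yH'^2-8HH'=\nu^2, \tag{7}$$

$$\gamma_\nu=\frac{4\nu^2-1}{8y}+O(y^{-5/2})\quad(y\to+\infty),\qquad \gamma_\nu=\frac{y^2}8+\nu\sqrt{\frac{|y|}2}+O\Big(\frac1y\Big)\quad(y\to-\infty). \tag{8}$$

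Put $X(v)=2v^3+yv$, and let $v_\nu$ be the largest real root of $X(v)=\nu$. Let $g_d(\ell)$ be the number of spherical harmonics of degree $\ell$. With $\Lambda=L+\frac{d-3}2$, define, up to an affine function,

$$\mathcal G_L(y)=\sum_{\ell=0}^{L-1}g_d(\ell)\log\tau_{\ell+\frac d2-1}(y)-I_\Lambda(y),\qquad I_\Lambda''=\frac2{(d-1)!}\int_0^{v_\Lambda}\big[X(v)^{d-1}-\Lambda^{d-1}\big]v\,dv. \tag{9}$$

Let $m=\lfloor\frac32(d-1)\rfloor$. The limit

$$\log G_d(y)=\lim_{L\to\infty}\Big[\mathcal G_L(y)-\sum_{j=0}^m\mathcal G_L^{(j)}(0)\frac{y^j}{j!}\Big] \tag{10}$$

exists and is smooth on $\mathbb R$. There are polynomials $\mathcal P_z$ of degree at most $m$ such that, uniformly for bounded $y$,

$$\boxed{\;P(R,T)=G_d(y)\,\exp\left[-z^{d+1}\Phi_{d,+}(u)+\mathcal P_z(y)\right]\,(1+o(1)).\;} \tag{11}$$

In $d=2$ the polynomial is affine, and the scaling function is determined by

$$(\log G_2)''=\lim_{L\to\infty}\Big[\sum_{|\ell|<L}(\log\tau_{|\ell|})''+\tfrac13\,y\,v_{L-1/2}^3+\tfrac65\,v_{L-1/2}^5\Big]. \tag{12}$$

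**(iii) The tails.** As $y\to-\infty$,

$$\log G_d(y)=(-1)^d\,\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac{3d+5}2)}\Big(\frac{|y|^3}2\Big)^{\frac{d+1}2}+O\big(|y|^{\frac32(d-1)}\log|y|\big), \tag{13}$$

which confirms the matching argument of [1]. As $y\to+\infty$,

$$\log G_d(y)\sim\frac{(-1)^{\lceil d/2\rceil}}{12\,(d-1)!}\Big(\frac{2y^3}{27}\Big)^{\frac{d-1}2}\times\begin{cases}\pi,& d\text{ even},\\ \log y,& d\text{ odd}.\end{cases} \tag{14}$$

Thus the conjecture (2) has the right scaling variable, but it fails in two respects. First, (3) shows that $\mathcal P_z\sim-z^{d-1}\log z/(6(d-1)!)$ diverges. Second, no polynomial can cancel (14), so no normalization gives $G_d(+\infty)=1$. For instance, $\log G_2\sim-\pi y^{3/2}/(18\sqrt6)$.

We now outline the derivation, which is given in full in the Supplementary Material. As in [1], we start from the angular decomposition

$$P=\prod_{\ell\ge0}Q_\nu^{\,g_d(\ell)},\qquad \nu=\ell+\frac d2-1, \tag{15}$$

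where $Q_\nu$ is a multiplicative statistic of the Bessel process in momentum space.

The main step is an expansion of the derivatives of $\log Q_\nu$ to all orders in a single parameter $1/N$, uniformly in $\nu$ and in the temperature. Here $N$ is at least of order $\min(\nu,(z-\nu)^2/z)$. We obtain it by Riemann–Hilbert steepest descent, keeping the exact Fermi factor in the equilibrium problem, an idea used by Cafasso and Claeys for the Airy process [10]. The first two terms have the form familiar from two-dimensional gravity [11].

Two groups of sectors escape this expansion. Those with $\nu$ near $z$ are controlled by a monotonicity in $\nu$. Those with $\nu=O(1)$ are reached through the exact identity

$$\frac{Q_\nu^2}{Q_{\nu+1}Q_{\nu-1}}=1+\frac R{2\nu}\,\partial_R\log\frac{Q_{\nu+1}}{Q_{\nu-1}}, \tag{16}$$

which is a recursion of Adler–Moser type [12]. For (ii) and (iii) we also use the fixed-$\nu$ theorem of [8]. In the critical region sector $\nu$ varies on the scale $y\sim\nu^{2/3}$. The sum over sectors, minus its continuum approximation, therefore converges after $m+1$ derivatives in $y$. This explains the polynomial in (11).

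In summary, the transition of [1] is rounded by an explicit function in every dimension. We have determined the coefficients of $\mathcal P_z$ only to the accuracy given by (3). Finding them up to $o(1)$ would require a finer study of the sectors with $|\nu-z|\lesssim\sqrt z$.

# End Matter

### Two limits of the subleading term

The following formal limits are checks and are not used in the proofs.

As $u\to0$ one has $\xi q\to1-\lambda$, so $\psi\to\zeta'(-1)-\frac1{12}\log\lambda-\frac18\log(1-\lambda)$. The last term is the known genus one free energy of the Gross–Witten–Wadia model [13], which describes $T=0$ [3].

As $u\to\infty$, the logarithms in (3) combine into $z^{d-1}\log(u/z)/(6(d-1)!)$. This is the logarithm extracted in [1] from Widom's formula.

### The constant $\zeta'(-1)$

Let $Z$ be a logistic variable, with $\mathrm{Prob}(Z<x)=1/(1+e^{-x})$, and put

$$\mathcal L(x)=\frac1\pi\int_0^\infty\frac{t^{-1/2}dt}{1+e^{t-x}}=\frac2\pi\,\mathbb E\,(x+Z)_+^{1/2}. \tag{17}$$

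This function is analytic for $|\mathrm{Im}\,x|<\pi$. Letting the path pass through $t=x$ continues it to $\mathrm{Re}\,x>0$ and gives the Sommerfeld expansion

$$\mathcal L(x)=\frac2\pi\sqrt x\,\Big(1-\frac{\pi^2}{24x^2}+O(x^{-4})\Big),\qquad|\arg x|\le\frac\pi3. \tag{18}$$

We will need

$$\frac14\int_{-\infty}^b\mathcal L^2dx=\frac{b^2}{2\pi^2}-\frac1{12}\log\frac{2b}\pi+\frac16+\zeta'(-1)+O(b^{-2}). \tag{19}$$

Only the constant does not follow from (18). Take an independent copy $Z'$, and set $D=|Z-Z'|$ and $\bar Z=(Z+Z')/2$. The left side of (19) is

$$\frac1{\pi^2}\,\mathbb E\int_{D/2<t<b+\bar Z}\sqrt{t^2-D^2/4}\;dt=\frac1{\pi^2}\,\mathbb E\Big[\frac{(b+\bar Z)^2}2-\frac{D^2}{16}-\frac{D^2}8\log\frac{4b}D\Big]+o(1).$$

One has $\mathbb E\bar Z^2=\pi^2/6$. From $\mathbb E(Z-Z'-x)_+=x/(e^x-1)$ one gets $\mathbb ED^t=2(t-1)\Gamma(t+1)\zeta(t)$. Differentiating at $t=2$ and using $\zeta'(2)/\zeta(2)=\gamma_E+\log2\pi-1+12\zeta'(-1)$ gives (19).

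# Supplementary Material

Throughout, $\lambda=\nu/z$, and $\nu\ge0$ is treated as a continuous parameter. The positive constants $C,c$ may depend on $d$, on the compact range of $u$ and on the order of an expansion. They do not depend on $z$ or $\nu$.

## I. From Fredholm determinants to log-gases

In the variable $p=k^2/k_F^2$, the factors in (15) are [1,7]

$$Q_\nu=\mathrm{Det}(1-\sigma\mathcal K_\nu)=\big\langle e^{-\sum_iV(p_i)}\big\rangle,\qquad \mathcal K_\nu(p,p')=\frac12\int_0^z tJ_\nu(t\sqrt p)J_\nu(t\sqrt{p'})\,dt .$$

The average is over the Bessel process with projection kernel $\mathcal K_\nu$, and

$$\sigma=\frac1{1+e^{-x}},\qquad x=\alpha-sp,\qquad w=1-\sigma=e^{-V}.$$

The physical values are $\alpha=s=z/u=\pi\xi z/2$. Let $\rho$ be the mean density of the process reweighted by $e^{-\sum V}$. Varying $V$, or rescaling $p$, gives

$$\delta\log Q_\nu=-\int\delta V\rho\,dp,\qquad z\partial_z\log Q_\nu=2\int pV'\rho\,dp. \tag{S1}$$

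The derivative $\partial_z$ is always taken at fixed $V$.

Let $D_n^\nu$ be the $n\times n$ Hankel determinant of the weight $p^\nu e^{-\epsilon p-V}$. Its ratio to the value at $V=0$ tends to $Q_\nu$ in the hard edge limit $\epsilon\to0$, $4n\epsilon\to z^2$ [14]. The Laguerre kernel is bounded by $n\epsilon$, so the Fredholm series converge by domination, uniformly for bounded $z$. Averages of exponentially decaying linear statistics converge for the same reason. We draw three consequences.

**(a) Monotonicity.** The density of the ordered eigenvalues satisfies the FKG condition [15]. Multiplying the weight by an increasing function therefore lowers the mean of any decreasing statistic. Hence, for decreasing $\theta$, the integral $\int\theta\rho$ decreases with $\nu$ and is at most its value at $V=0$.

**(b) The recursion.** Let $\nu\ge1$. Summing the Desnanot–Jacobi identity $D_{n+1}^{\nu-1}D_{n-1}^{\nu+1}=D_n^{\nu-1}D_n^{\nu+1}-(D_n^\nu)^2$ gives

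$$\frac{D_n^{\nu+1}}{D_{n+1}^{\nu-1}}=\sum_{j=0}^n\frac{(D_j^\nu)^2}{D_j^{\nu-1}D_{j+1}^{\nu-1}}.$$

At $V=0$ the summand is proportional to $\Gamma(j+\nu)/j!\sim j^{\nu-1}$. The hard edge limit is thus

$$z^{2\nu}\frac{Q_{\nu+1}(z)}{Q_{\nu-1}(z)}=2\nu\int_0^zt^{2\nu-1}\frac{Q_\nu(t)^2}{Q_{\nu-1}(t)^2}\,dt,$$

whose derivative is (16).

**(c) Second differences.** For $\nu\ge1$ and physical parameters,

$$0\le2\log Q_\nu-\log Q_{\nu+1}-\log Q_{\nu-1}\le C\log z. \tag{S2}$$

For the lower bound, let $\langle\cdot\rangle_n$ be the average against the weight times the square of the $n$-th orthonormal polynomial. Heine's formulas and an integration by parts give

$$\nu\,\frac{D_n^{\nu+1}D_{n+1}^{\nu-1}}{D_n^\nu D_{n+1}^\nu}=\nu\langle1/p\rangle_n=\epsilon+\langle V'\rangle_n\le\epsilon .$$

Equality holds at $V=0$, so the limit is $Q_{\nu+1}Q_{\nu-1}\le Q_\nu^2$. For the upper bound use (16) and (S1). Since $|pV'|\le Cse^{-p/2}$ and $\mathcal K_\nu(p,p)\le z^2/4$, property (a) gives $|z\partial_z\log Q_\nu|\le Cz^3$.

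## II. A uniform expansion around the Coulomb gas

### A. Definitions and statement

Let $\nu_0\le\nu\le1.1z$, where $\nu_0$ is a large constant. We consider two families of potentials:

$$\text{(I)}\quad s=1,\ \alpha\le1;\qquad\qquad\text{(II)}\quad1\le\alpha=s\le Cz .$$

Together they connect $V=0$ to the physical potential. For a function $\theta$ put $A_\theta(p)=-\frac1\pi\int_p^\infty\theta'(t)(t-p)^{-1/2}dt$, and define

$$A=A_V=\sqrt s\,\mathcal L(x),\qquad U=\frac\nu{\sqrt p}-z,\qquad h=-(U+A)'=\frac\nu{2p^{3/2}}+s^{3/2}\mathcal L'(x)>0.$$

Let $a\in[\lambda^2,4]$ be the unique zero of $U+A$. The equilibrium density and the first two terms of the free energy are

$$\rho_{\rm eq}(p)=\frac{1_{p>a}}{2\pi}\int_a^p\frac{h(t)\,dt}{\sqrt{p-t}},$$

$$F_0=\frac14\int_a^\infty(A^2+2AU)\,dt-\frac14\int_{\lambda^2}^aU^2dt,\qquad F_1=-\frac1{24}\log\frac{2\lambda^2h(a)}z. \tag{S3}$$

The expression for $F_0$ is stationary in $a$. An integration by parts then gives

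$$\delta F_0=\frac12\int_a^\infty(U+A)\,\delta A\,dt=-\int\delta V\rho_{\rm eq}\,dp. \tag{S4}$$

The relevant scales are

$$b=\alpha-sa,\qquad B=\max(b,1),\qquad r_1=B/s,\qquad r=\min(a,r_1),\qquad N=h(a)\,r^{3/2}.$$

We also write $\varrho=|p-a|/r$. By (17), $\mathcal L\asymp\mathcal L'\asymp e^x$ for $x\le1$. Together with (18), this shows that $h$ is analytic for $\varrho\le\frac12$, with $|h|\le Ch(a)$ there.

In case (I), or if $a\le\frac12$, the first term of $h$ gives $N\ge c\nu$. In case (II) with $a\ge\frac12$ one has

$$r\asymp r_1,\qquad N\ge c\nu r_1^{3/2},\qquad B\le C(1+N),\qquad z-\nu\le C(\sqrt{sB}+\nu r_1),$$

the last because $U(a)+A(a)=0$. It follows that, for a large constant $C_0$,

$$N\ge cN_*,\qquad N_*:=\min\big(\nu,(z-\nu)^2/z\big),\qquad\text{if }\nu\le z-C_0\sqrt z. \tag{S5}$$

**Lemma.** There is a constant $N_0$ with the following property. Let $\theta=\Pi(x)\sigma$, where $\Pi$ is a fixed polynomial of degree $k$. For $N\ge N_0$ and any $n\ge0$,

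$$\int\theta\,(\rho_{\rm eq}-\rho)\,dp=\sum_{j=1}^nE_j+O\Big(B^k\sqrt{r/r_1}\;N^{-n-1}\Big),\qquad E_j=N^{-j}\sum_{i\ge0}c_{ji}\,r^{i+1/2}A_\theta^{(i)}(a). \tag{S6}$$

The inner sums are finite, and the $c_{ji}$ are universal polynomials in the ratios $r^lh^{(l)}(a)/h(a)$. The scale $r$ cancels from $E_j$. If $\theta=\delta V$, then $E_1=\delta F_1$.

We take $\nu_0$ and $C_0$ large enough that (S5) implies $N\ge N_0$.

### B. Proof of the Lemma

**The Riemann–Hilbert problem.** Put $\kappa=\sqrt{-p}$. Let $Y_0$ be the matrix with first row $\big(\kappa^{-\nu}I_\nu(z\kappa),\ \kappa^\nu K_\nu(z\kappa)/i\pi\big)$, and with second row obtained by applying $-i\pi z\partial_z$ to the first. Since $Q_\nu>0$, the theory of integrable kernels [16,7] provides a matrix $Y=(I+O(1/p))Y_0$, analytic off $[0,\infty)$ and bounded at $0$, with

$$Y_+=Y_-\begin{pmatrix}1&wp^\nu\\0&1\end{pmatrix},\qquad\rho=\frac{wp^\nu}{2\pi i}\,(Y^{-1}Y')_{21}.$$

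In particular, $W=(Y^{-1}Y')_{11}$ has jump $-2\pi i\rho$.

Let $\eta=\sqrt{a-p}$ and

$$g=z\eta-\nu\log(\sqrt a+\eta)+S,\qquad S=\frac\eta{2\pi}\int_a^\infty\frac{V(t)\,dt}{(t-p)\sqrt{t-a}},\qquad\phi=\frac{V-\nu\log p}2-g.$$

Then $g_++g_-=V-\nu\log p$ on $(a,\infty)$, and

$$\phi(p)=\int_p^a\sqrt{t-p}\;h(t)\,dt. \tag{S7}$$

To check (S7), regard $z=\nu a^{-1/2}+A(a)$ as a function of $a$. Since $\partial_aS=-A(a)/2\eta$, one finds $\partial_a\phi=h(a)\eta$, and $\phi$ vanishes at $a=p$. It follows from (S7) that $g'$ has jump $-2\pi i\rho_{\rm eq}$.

We open lenses up to the vertical line $\mathrm{Re}\,p=a$, which is possible because $1/w$ is entire. Set

$$M=\mathcal C\,Y\begin{pmatrix}1&0\\\mp1/(wp^\nu)&1\end{pmatrix}e^{-g\sigma_3}\qquad(\mathrm{Re}\,p>a,\ \pm\mathrm{Im}\,p>0),$$

and $M=\mathcal C\,Ye^{-g\sigma_3}$ for $\mathrm{Re}\,p<a$. The jumps of $M$ on $(0,a)$, on $(a,\infty)$ and on the two vertical rays are, respectively,

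$$\begin{pmatrix}1&e^{-2\phi}\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\e^{2\phi}&1\end{pmatrix}.$$

In the lenses $(1/w-1)e^{-2z\kappa}$ decays faster than any power of $p$. The asymptotics of Bessel functions therefore allow us to choose the constant matrix $\mathcal C$ so that

$$M=(I+O(1/p))\,M_\infty,\qquad M_\infty=\eta^{-\sigma_3/2}\frac1{\sqrt2}\begin{pmatrix}1&-i\\-i&1\end{pmatrix}.$$

**Decay of the jumps.** Let $\mathcal D$ be the disc $\varrho\le\epsilon$, with $\epsilon$ small and fixed. On $(0,a)\setminus\mathcal D$, keeping only $t>a-\epsilon r/2$ in (S7) gives $\phi\ge cN\sqrt\varrho$.

For the vertical rays, replace $V$ to the left of $a$ by its tangent at $a$. This changes neither $a$ nor $g$. It replaces $h$ by

$$\tilde h(p)=\frac\nu{2p^{3/2}}+\frac1\pi\int_a^\infty\frac{V''(t')\,dt'}{\sqrt{t'-p}},\qquad\tilde h(a)=h(a),$$

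and $\phi$ by a function $\tilde\phi$, which we continue analytically. At $p=a+it$ with $t>0$,

$$\tilde\phi=e^{-3\pi i/4}\,t^{3/2}\int_0^1\sqrt{1-v}\;\tilde h(a+ivt)\,dv,\qquad e^{2\phi}=e^{2\tilde\phi}\,e^{is\sigma(a)t}\,\frac{w(a)}{w(p)}. \tag{S8}$$

The factor multiplying $e^{2\tilde\phi}$ equals $w(a)e^{is\sigma(a)t}+\sigma(a)e^{-isw(a)t}$, so its modulus is at most one.

Since $V''>0$, each contribution to $\tilde h$ has argument in $(-3\pi/4,\pi/4)$. Each therefore contributes negatively to $\mathrm{Re}\,\tilde\phi$. Keep only $vt\le\epsilon r$, and in $\tilde h$ keep only the first term and the part $t'>a+r_1/2$. These terms are nearly real and carry a fixed fraction of $h(a)$. Hence $\mathrm{Re}\,\tilde\phi\le-cN\sqrt\varrho$. The lower ray follows by conjugation.

The first two derivatives of the jumps with respect to $\varrho$ are also $O(e^{-cN\sqrt\varrho})$. On the rays this follows by differentiating (S8), because $sr\le B$ and $B^2\sigma(a)w(a)\le C$. On $(0,a)$ it follows from $|h^{(j)}(t)|\le Ch(t)\min(t,r_1)^{-j}$, and from $e^{-\phi}\le(p/a)^{c\nu}$ for $p\le a/2$.

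**The local parametrix.** In $\mathcal D$ we use the standard Airy parametrix [17]. In the variable $(a-p)/r$, the function $(3\phi/2N)^{2/3}$ ranges over a compact family of conformal maps. Its mismatch with $M_\infty$ on $\partial\mathcal D$ therefore has a uniform expansion in $1/N$, after conjugation by $r^{\sigma_3/4}$. The coefficients are meromorphic in $\mathcal D$, and the expansion starts with

$$I-\frac i{72\,\phi}\begin{pmatrix}0&5/\eta\\7\eta&0\end{pmatrix}.$$

The small norm theory [17] gives an expansion of $\mathcal R=MM_\infty^{-1}$ outside $\mathcal D$. Its coefficients are polynomials in $\eta^{-2}$, obtained recursively by taking polar parts. The expansion of $\mathcal R'$ holds up to the contours, because the jumps are analytic near $\partial\mathcal D$ and small in $C^2$ elsewhere.

Thus $M^{-1}M'=O(1/|p-a|)$, and

$$\omega:=(M^{-1}M')_{11}=\frac i2\left[\eta^{-1}(\mathcal R^{-1}\mathcal R')_{21}-\eta\,(\mathcal R^{-1}\mathcal R')_{12}\right]$$

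has an expansion in $1/N$ whose terms are combinations of $\eta^{-3},\eta^{-5},\dots$ The remainder after $n$ terms is $O(r^{-1}\varrho^{-3/2}N^{-n-1})$. Using $\phi=\frac23h(a)\eta^3-\frac4{15}h'(a)\eta^5+\cdots$, the first term is

$$\omega_1=-\frac{\eta^{-5}}{32\,h(a)}-\frac{h'(a)\,\eta^{-3}}{48\,h(a)^2}. \tag{S9}$$

**Integration against $\theta$.** The quantity $2\pi i\int\theta(\rho-\rho_{\rm eq})$ is the counterclockwise integral of $\theta\,(W-g')$ around $\mathcal D\cup[0,\infty)$. Outside the lenses $W-g'=\omega$. Inside them there is an extra term $\pm e^{2\phi}(M^{-1}M')_{12}$.

Since $\theta/w=\Pi(x)e^x$ is entire and $\theta e^{2\phi}$ decays rapidly, the extra term can be moved onto the vertical rays. There it equals the jump of $\omega$. Hence

$$\int\theta\,(\rho-\rho_{\rm eq})\,dp=\frac1{2\pi i}\oint\,[\theta(p)-\theta(a)]\,\omega\,dp, \tag{S10}$$

where the contour surrounds $\mathcal D$ and all the jump lines. The subtraction of $\theta(a)$ is allowed because $\omega=O(p^{-3/2})$ implies $\oint\omega=0$.

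Put $\varrho_1=|p-a|/r_1$. On $(0,a)$ one has $|\theta(p)-\theta(a)|\le CB^k\varrho_1(1+\varrho_1)^k$. On the vertical rays the same bound holds for

$$[\theta(p)-\theta(a)]\frac{w(a)}{w(p)}=\sigma(a)\Big[\big(\Pi(b-ist)-\Pi(b)\big)e^{-ist}+\Pi(b)\,w(a)\big(e^{-ist}-1\big)\Big].$$

These lines therefore contribute $O(B^k(r/r_1)e^{-cN})$.

On $\partial\mathcal D$ and on $(a,\infty)$ one has $|\theta(p)-\theta(a)|\le CB^k\min(\varrho_1,1)$. So the remainder of $\omega$ produces the error in (S6). The explicit terms follow from $\frac1{2\pi i}\oint\theta\eta^{-3}dp=-2A_\theta(a)$ and its derivatives in $a$.

For $\theta=\delta V$, (S9) gives $24E_1=\delta A'/h-h'\delta A/h^2$, evaluated at $a$. Since $\delta a=\delta A/h$, this equals $-\delta\log h(a)$. ∎

### C. The sectors with $\nu$ close to $z$

In case (II), for $0.9z\le\nu\le1.1z$, for even $k$ and for any value of $N$,

$$\int(1+x^k)\,\sigma\,(\rho+\rho_{\rm eq})\,dp\le C(1+N)^{k+1}. \tag{S11}$$

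Indeed, the mass of $\rho_{\rm eq}$ below $p$ is at most $\sqrt{p-a}\,[A(a)+h(a)(p-a)]\le CN(1+\varrho)^{3/2}$. The test function is at most $CB^ke^{-c\varrho}$ for $p>a$. This proves the bound for $\rho_{\rm eq}$, and the Lemma gives it for $\rho$ when $N\ge N_0$.

If $N<N_0$, lower $\nu$ until $N=N_0$, which happens before $\nu=0.9z$ by (S5). The function $(C+x^k)\sigma$ decreases in $p$ when $C$ is large. Property (a) then gives (S11) for the original $\nu$.

Finally, take physical parameters and any $\nu\ge z+\sqrt z$. For $p\le\nu/z$ use $|J_\nu(\nu t)|\le e^{-\nu(1-t^2)^{3/2}/3}$, valid for $0<t\le1$ [18]. For $p>\nu/z$ use $\sigma\le e^x$. Since $\rho\le\mathcal K_\nu(p,p)/Q_\nu$, we obtain

$$|\log Q_\nu|+\int(1+x^k)\,\sigma\rho\,dp\le Ce^{-c\nu^{1/4}}. \tag{S12}$$

## III. The hole probability at fixed $u$

Define

$$\varphi(\lambda,u)=\frac14\int_0^1\big(f(t)-\lambda\big)_+^2\,\frac{dt}t,\qquad\bar\varphi(\lambda,u)=\varphi(\lambda,\infty)-\varphi(\lambda,u).$$

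The function $\bar\varphi$ is the Coulomb gas energy of one sector computed in [1]. For $\lambda<1$,

$$\partial_\lambda^2\varphi=-\tfrac12\log\tilde a,\qquad\partial_\lambda\partial_\xi\varphi=\tfrac12\int_{\tilde a}^1\sqrt{1/t-1}\,dt,\qquad\partial_\xi^2\varphi=\tfrac14(1-\tilde a)^2. \tag{S13}$$

### A. The sectors $\nu_0\le\nu\le z-C_0\sqrt z$

At $s=1$ and $\alpha=-4\log z$, the quantities $\log Q_\nu$, $F_0$ and $F_1$ are $O(1/z)$. We integrate (S6) with $n=1$ from this point along (I), with $\theta=\sigma$, and then along (II), with $\theta=s\partial_sV=x\sigma$. The errors are as follows.

- Along (I) the total error is $O(\nu^{-2}\log z)$.
- Along (II) with $a\ge\frac12$ the error is $O(N^{-1})\,ds/s$.
- Along (II) with $a\le\frac12$ one has $h(a)\,da/ds=\partial_sA\ge c$. The error $O(\sqrt a\,N^{-2})\,ds$ is then $O(N^{-1})\,da/a$, and $a\ge z^{-2}$.

By (S1), (S4) and (S5),

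$$\log Q_\nu=F_0+F_1+O(N_*^{-1}\log z). \tag{S14}$$

We now evaluate $F_0$ and $F_1$ at the physical parameters, where $b\asymp zq^2\ge cN_*$. By (18), $A=\xi z\sqrt{1-p}\,(1+O(x^{-2}))$. Thus $a-\tilde a=O(r/b)$, and replacing $a$ by $\tilde a$ in $F_0$ costs $O(b^{-4})$.

The integral of $A^2$ in (S3) is given by (19). By (17), the cross term is

$$\frac s\pi\,\mathbb E\,\mathcal J(1+Z/s),\qquad\mathcal J(p)=\int_{\tilde a}^\infty(p-t)_+^{1/2}\,U(t)\,dt .$$

For $p>\tilde a$,

$$\mathcal J''(p)=\frac{U(\tilde a)}{2\sqrt{p-\tilde a}}-\frac{\nu\sqrt{p-\tilde a}}{2p\sqrt{\tilde a}}.$$

Expand around $p=1$, using $\mathbb EZ^2=\pi^2/3$ and $U(\tilde a)=-\xi zq$. The cross term becomes

$$\frac s\pi\,\mathcal J(1)-\frac16-\frac{q(1-\xi q)}{6\xi}+O(b^{-2}).$$

Altogether,

$$F_0=-z^2\bar\varphi+\zeta'(-1)-\frac1{12}\log(z\xi q^2)-\frac{q(1-\xi q)}{6\xi}+O(b^{-2}). \tag{S15}$$

Also $h(a)=\frac z2\big(\lambda\tilde a^{-3/2}+\xi/q\big)(1+O(1/b))$. Inserting these expressions in (S14) gives

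$$\log Q_\nu=-z^2\bar\varphi(\lambda,u)-\tfrac1{12}\log z+\psi(\lambda,u)+O(N_*^{-1}\log z). \tag{S16}$$

### B. The remaining sectors

We show that

$$\log Q_\nu=-z^2\bar\varphi+O(\log z)\qquad\text{if }\nu<\nu_0\ \text{ or }\ |\nu-z|\le C_0\sqrt z. \tag{S17}$$

For small $\nu$, the second differences of both $\log Q_\nu$ and $z^2\bar\varphi$ are $O(\log z)$, by (S2) and (S13). So (S17) follows from (S16) by descending a bounded number of steps.

For $\nu$ near $z$, integrate along the same path as before. Use (S6) with $n=0$ where $N\ge N_0$, and (S11) elsewhere. This gives $\log Q_\nu=F_0+O(\log z)$.

At the endpoint $b\le C$ and $|U|\le C(\sqrt z+|x|)$ on $(a,\infty)$, so the first integral in (S3) is $O(1)$. In the second integral, moving the upper limit to $\max(1,\lambda^2)$ costs $O(1)$. For $a<1$ this follows from the same bound on $U$, and for $a>1$ from $|U|\le A$ on $[\lambda^2,a]$. Hence $F_0=-z^2\varphi(\lambda,\infty)+O(1)$. Finally $z^2\varphi(\lambda,u)=O(z^2(1-\lambda)^4)=O(1)$, which proves (S17).

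### C. Summation over the sectors

For $\ell\ge1$,

$$g_d(\ell)=\frac{2\nu^{d-2}}{(d-2)!}\Big(1-\frac{(d-2)(d-3)(d-4)}{24\nu^2}+O(\nu^{-4})\Big),$$

and the first term is exact when $d\le4$. For $X\ge0$, the Euler–Maclaurin formula gives

$$\sum_\ell g_d(\ell)(X-\nu)_+^2=\frac{4X^{d+1}}{(d+1)!}+\frac{(4-d)X^{d-1}}{6\,(d-1)!}+O\big(X(1+X)^{d-3}\big).$$

For $d=2,3$ the second term comes from the endpoint $\ell=0$. Setting $X=z\sqrt t$ and $X=zf(t)_+$ and integrating, we find

$$\sum_\ell g_d(\ell)\,z^2\bar\varphi=z^{d+1}\Phi_d+\frac{4-d}{24}\,z^{d-1}\Phi_{d-2}+O(z^{d-2}\log z).$$

The next two terms of (S16) give Riemann sums. They are controlled by $|\partial_\lambda\psi|\le C/(\lambda(1-\lambda))$, which holds uniformly in $u$. The errors from these sums and from (S12), (S16) and (S17) add up to $O(z^{d-3/2}\log z)$. This proves (3).

## IV. The critical region

In this section $|y|\le y_0$, the variable $y$ is varied at fixed $z$, and "const" means independent of $y$. Under the substitution $t=4v^2(2z)^{-2/3}$ one has $zf(t)\to X(v)$. Define

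$$\gamma_\nu^0(y)=\int_0^{v_\nu}\big(\nu-X(v)\big)\,dv,\qquad\partial_y\gamma_\nu^0=-\tfrac12v_\nu^2,\qquad\mathcal B_\nu=\frac14\int_0^1\big(z^2f^2-2\nu zf\big)\frac{dt}t .$$

### A. Fixed $\nu$

In our variables, Theorem 3(3) of [8] states that, for fixed $\nu>-1$ and uniformly for bounded $y$,

$$z\partial_z\log Q_\nu=-\frac{2sz}{3\pi}+(2z)^{2/3}\gamma_\nu(y)+O(z^{1/3}), \tag{S18}$$

with $\gamma_\nu$ as in (7) and (8). The variables $(x,t)$ of [8] are $(z/\sqrt s,\,s)$, and $H(y)=-2^{-1/3}\sigma_{II}(-2^{-1/3}y)$. This determines $\log Q_\nu$ only up to a function of the temperature. We need the stronger statement

$$\log Q_\nu=\text{const}+\mathcal B_\nu+\log\tau_\nu(y)+o(1). \tag{S19}$$

Let $\Xi_\nu(y)$ be $\log Q_\nu-\mathcal B_\nu-\log\tau_\nu$ minus its value at $y=0$.

*Second differences.* Integrate (S18) in $z$ and insert the result in (16). This shows that $\gamma_{\nu+1}-\gamma_{\nu-1}$ is a constant multiple of $\tau_\nu^2/(\tau_{\nu+1}\tau_{\nu-1})$. The constant is positive by (8). Now apply (16) and (S18) at fixed $z$. Since $\mathcal B_\nu$ is affine in $\nu$, we obtain $\Xi_{\nu+1}-2\Xi_\nu+\Xi_{\nu-1}\to0$ for $\nu\ge1$.

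*Large fixed $\nu$.* By (S15) and the substitution above, $F_0-\mathcal B_\nu=\text{const}+\int_0^y\gamma_\nu^0+o(1)$. By (S3),

$$z\partial_zF_0=-\frac z2\int_0^\infty A\,dt+\frac z2\int_0^a(U+A)\,dt+O(1)=-\frac{2sz}{3\pi}+(2z)^{2/3}\big(\gamma^0_\nu+o(1)\big).$$

By rescaling and (S4), the left side equals $2\int pV'\rho_{\rm eq}$.

Apply (S6) with $n=0$ to $2pV'=2(x-s)\sigma$, using linearity, and compare with (S18). This gives $|\gamma_\nu-\gamma_\nu^0|\le C\nu^{-2/3}$. Applying (S6) to $\theta=x\sigma$ then gives $\limsup_z\sup_y|\Xi_\nu|\le C\nu^{-2/3}$.

For any $\nu\ge0$ and any integer $j\ge1$, we have $\Xi_\nu=2\Xi_{\nu+j}-\Xi_{\nu+2j}+o(1)$. Letting $z\to\infty$ and then $j\to\infty$ proves (S19).

We can now pass to the limit in (S6) at any order. For $\theta=x\sigma$ and fixed $\nu$,

$$N\to N_\nu=\tfrac12v_\nu(y+6v_\nu^2),\qquad(2z)^{-2/3}\,r^{i+1/2}A_\theta^{(i)}(a)\to v_\nu\,\delta_{i0}.$$

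For $l\ge1$ the ratio $r^lh^{(l)}/h$ tends to a multiple of $\nu/N_\nu$. Put $\mathcal Y=|y|+\nu^{2/3}\asymp y+6v_\nu^2$. The constants of the Lemma do not depend on $y$. Hence, for $\nu\ge\nu_0$ and uniformly on the whole real line,

$$\gamma_\nu=\sum_{j=0}^n\gamma_\nu^j+O(\nu^{-n}\mathcal Y^{-1}),\qquad\gamma_\nu^1=-\frac1{24}\,\partial_y\log\Big(6+\frac y{v_\nu^2}\Big). \tag{S20}$$

For $j\ge1$, $\gamma_\nu^j$ is $v_\nu N_\nu^{-j}$ times a polynomial in $\nu/N_\nu$. Therefore

$$|\partial_y^k\gamma_\nu^j|\le C\nu^{1-j}\,\mathcal Y^{-k-1}. \tag{S21}$$

### B. Large $\nu$

Let $\Delta_\ell$ be the error made in replacing one term of the sum by an integral:

$$\Delta_\ell=g_d(\ell)\,z^2\varphi(\nu/z,u)-\int_{\nu-1/2}^{\nu+1/2}\frac{2t^{d-2}}{(d-2)!}\,z^2\varphi(t/z,u)\,dt .$$

We claim that, for $L$ large depending on $y_0$,

$$\sum_{\ell\ge L}\Big[\Delta_\ell+g_d(\ell)\big(\log Q_\nu-z^2\varphi\big)\Big]=(\text{polynomial of degree}\le m)+O(L^{-1/3})+o(1). \tag{S22}$$

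We use repeatedly that $\frac23(m+1)\ge d-\frac23$.

Write $\tilde a=\sin^2\vartheta$, so that $\lambda=\sin\vartheta\,(1-\xi\cos\vartheta)$. At $\xi=1$ one has $\lambda\asymp\vartheta^3$ and $\partial_\vartheta\lambda\asymp\vartheta^2$. Hence $\tilde a$ is analytic in the complex disc $|u-u_c|\le\epsilon\lambda^{2/3}$. In this disc $\tilde a$ and $q$ change by a relative amount $O(\epsilon)$.

*The terms $\Delta_\ell$.* The three functions in (S13) vary over the disc by $O(1)$, $O(\lambda^{1/3})$ and $O(\lambda^{2/3})$, respectively. The midpoint rule bounds $\Delta_\ell$ in terms of $\nu^{d-2-i}\partial_\nu^{2-i}(z^2\varphi)$, with $0\le i\le\min(2,d-2)$. Cauchy's estimate then gives

$$|\partial_y^{m+1}\Delta_\ell|\le C\nu^{\,d-2-\frac23(m+1)}\le C\nu^{-4/3}.$$

*The sectors $\nu\le z-z^{1/2+\delta}$, with $\delta$ small.* Integrate (S6) in $y$, with $\theta=x\sigma$. By (S5), the remainder is $O(\nu^{-d})$ if $n$ is large.

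By (18) and Rouché's theorem, $a$ continues analytically to the disc, and so does each $E_j$. There $|E_j|\le CB\sqrt{r/r_1}/N=O(\lambda^{-2/3})$, so its integral in $u$ is $O(1)$. Equation (S15) also holds in the disc, by the same deformation of the path as in (18). It shows that $F_0-z^2\varphi$ varies by $O(1)$.

By Cauchy's estimate, the explicit part of $g_d(\ell)(\log Q_\nu-z^2\varphi)$ has $(m+1)$-th derivative $O(\nu^{-4/3})$ in $y$.

*The sectors $\nu>z-z^{1/2+\delta}$.* Write $Q_\nu=\mathrm{Det}\,\mathcal A$, where $\mathcal A=\mathcal K_\nu w\mathcal K_\nu$ acts on the range of $\mathcal K_\nu$. The derivatives of $\log Q_\nu$ along (II) are sums of traces of products of the operators $\mathcal A^{-1/2}(s^j\partial_s^j\mathcal A)\mathcal A^{-1/2}$. Since $|s^j\partial_s^jw|\le C|x|^j\sigma w$, their trace norms are at most $C\int|x|^j\sigma\rho$.

For $\nu\le z+\sqrt z$ we have $N\le CB\le Cz^{2\delta}$. So (S11) gives $|\partial_u^{m+1}\log Q_\nu|\le Cz^{C\delta}$, and $z^2\varphi$ obeys the same bound. Larger $\nu$ are negligible by (S12). The contribution of all these sectors to the $(m+1)$-th derivative in $y$ is

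$$O\big(z^{\,d-\frac32-\frac23(m+1)+C\delta}\big)=o(1).$$

Taylor's formula now gives (S22).

### C. Assembling the sectors

By (4), $\log P+z^{d+1}\Phi_{d,+}$ equals a constant, plus the left side of (S22), plus $\sum_{\ell<L}g_d(\ell)\log Q_\nu-\mathcal I$. Here

$$\mathcal I=\frac1{(d+1)!}\int_0^1(zf)^{d+1}\frac{dt}t-\int_\Lambda^\infty\frac{2\nu^{d-2}}{(d-2)!}\,z^2\varphi\,d\nu .$$

Subtract $\int_0^\Lambda\frac{2\nu^{d-2}}{(d-2)!}\mathcal B_\nu\,d\nu$ from $\mathcal I$ and differentiate in $y$. Only the region $zf(t)<\Lambda$ survives, and the result converges to

$$2\int_0^{v_\Lambda}\Big[\frac{X^d}{d!}-\frac{\Lambda^{d-1}X}{(d-1)!}+\frac{(d-1)\Lambda^d}{d!}\Big]dv .$$

The derivative of this expression is $I''_\Lambda$ in (9). Hence, by (S19), up to an affine function and $o(1)$,

$$\sum_{\ell<L}g_d(\ell)\log Q_\nu-\mathcal I=\mathcal G_L+\Big[\sum_{\ell<L}g_d(\ell)\,\mathcal B_\nu-\int_0^\Lambda\frac{2\nu^{d-2}}{(d-2)!}\,\mathcal B_\nu\,d\nu\Big].$$

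The bracket has the form $z^2\beta_2(u)+z\beta_1(u)$ with $\beta_1,\beta_2$ analytic. Up to $o(1)$, it is therefore a cubic polynomial in $y$, and $m\ge3$ when $d\ge3$. For $d=2$ one has $\sum_{\ell<L}g_2(\ell)=2\Lambda$, so $\beta_2=0$ and the polynomial is affine.

Thus, modulo polynomials of degree at most $m$,

$$\log P+z^{d+1}\Phi_{d,+}=\mathcal G_L+O(L^{-1/3})+o(1).$$

It follows that $\mathcal G_L$ is a Cauchy sequence modulo such polynomials, and that (11) holds with its limit.

## V. The function $G_d$

### A. Smoothness

Let $t_\nu$ be a primitive of $\gamma_\nu^0$. Define $\Delta^\infty_\ell$ like $\Delta_\ell$, with $t_\nu$ in place of $z^2\varphi$. By (9), up to an affine function,

$$\mathcal G_{\ell+1}-\mathcal G_\ell=\Delta_\ell^\infty+g_d(\ell)\,(\log\tau_\nu-t_\nu). \tag{S23}$$

Insert (S20), with $n$ large. By (S21) and the homogeneity of $v_\nu$, the explicit terms of (S23) have $k$-th derivative

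$$O\big(\mathcal Y^{\frac32(d-2)-k}\big),\qquad k\ge m+1. \tag{S24}$$

This is summable over $\ell$.

It remains to differentiate the remainder in (S20). On a bounded interval $|H|\le C\nu^{4/3}$, and (7) gives $H'\le C\nu^{2/3}$. If $H'<-C'\nu^{2/3}$ at some point, with $C'$ large, then (7) gives $|H''|\ge|H'|^{3/2}$. In that case $H'$ would blow up within unit distance, which is impossible. So $|H'|\le C\nu^{2/3}$.

By (7) and its consequence $H'''=H-2yH'-6H'^2$, all derivatives of $H$ are then polynomially bounded in $\nu$. The remainder is $O(\nu^{-n})$ with $n$ arbitrary, so interpolation makes any fixed number of its derivatives summable. Therefore (10) converges locally uniformly with all its derivatives, and the proof of (ii) is complete.

### B. Tails

Fix $L$ such that $\nu\ge\nu_0$ for $\ell\ge L$. By (8), $\log\tau_\nu-t_\nu=O(\log|y|)$ for each $\ell<L$. The remainders in (S20) also sum to $O(\log|y|)$ after integration. Hence

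$$\log G_d=\mathcal G^0+\mathcal S+O(|y|^m).$$

Here $\mathcal G^0=\sum_{\ell<L}g_d(\ell)t_\nu-I_\Lambda$. The function $\mathcal S^{(m+1)}$ is the sum over $\ell\ge L$ of the $(m+1)$-th derivatives of the explicit terms in (S23). By (S24),

$$\mathcal S^{(m+1)}=O\big(|y|^{\frac32(d-1)-m-1}\big). \tag{S25}$$

With $e(X)=\sum_{\nu<X}g_d(\ell)-2X^{d-1}/(d-1)!$, one has

$$(\mathcal G^0)''=\int_0^{v_\Lambda}\big[e(X(v))-e(\Lambda)\big]\,v\,dv,$$

and $e(\Lambda)=0$ for $d=2,3$.

**The limit $y\to-\infty$.** Now $X<0$ for $v<v_0=\sqrt{|y|/2}$, and $v_\Lambda-v_0=O(1/|y|)$. Integrating twice,

$$\mathcal G^0=-\frac2{(d+1)!}\int_0^{v_0}X^{d+1}\frac{dv}v+O\big(|y|^{\frac32(d-1)}\big).$$

This is a Beta integral. Together with (S25) it gives (13).

**The limit $y\to+\infty$.** Now $v_\Lambda=O(1/y)$, so $\mathcal G^0=O(y)$. After the rescaling $\nu\to y^{3/2}\nu$, the sum defining $\mathcal S^{(m+1)}$ is a Riemann sum, dominated by (S24). The terms $\gamma^j_\nu$ with $j\ge2$ drop out by (S21).

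The terms $\Delta^\infty_\ell$ give a linear combination of the integrals $\int_0^\infty\nu^{d-2-i}\partial_\nu^{2-i}\partial_y^{m+1}t_\nu\,d\nu$, with $0\le i\le\min(2,d-2)$. From $\partial_yv_\nu=-v_\nu\partial_\nu v_\nu$ we get

$$\partial_y^{m+1}t_\nu=-\frac{(-\partial_\nu)^{m-1}\,v_\nu^{m+1}}{m+1}.$$

For $y>0$, $v_\nu$ is analytic and vanishes at $\nu=0$. All these integrals therefore vanish on integrating by parts.

Only $\gamma^1_\nu$ remains. Its contribution is the limit as $\Lambda'\to\infty$ of the $(m+1)$-th derivative of

$$-\frac1{12(d-2)!}\int_0^{\Lambda'}\nu^{d-2}\log\Big(6+\frac y{v_\nu^2}\Big)d\nu=\frac1{(d-1)!}\int_0^{v_{\Lambda'}}\frac{v^d(y+2v^2)^{d-1}}{y+6v^2}\,dv+\cdots$$

We have integrated by parts, and the dots stand for terms whose $(m+1)$-th derivative is $O(\Lambda'^{-1/3})$.

Divide the numerator by $y+6v^2$. The polynomial quotient contributes another term of this negligible kind. The remainder is

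$$(-y/6)^{d/2}(2y/3)^{d-1}\quad(d\text{ even}),\qquad v\,(-y/6)^{(d-1)/2}(2y/3)^{d-1}\quad(d\text{ odd}).$$

The corresponding integrals contribute the factors $\pi/(2\sqrt{6y})$ and $-\frac1{12}\log y$, again up to negligible terms.

Thus $\mathcal S^{(m+1)}$ is asymptotic to the $(m+1)$-th derivative of the right side of (14). That derivative is a nonzero multiple of $y^{-1/2}$ for even $d$ and of $y^{-1}$ for odd $d$. Integrating $m+1$ times proves (14).
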